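\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\e}{\operatorname{e}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{Minimal lattices of a two species interacting system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luo, Ren and Wei determined the lattices on which discs of two alternating species have the least energy per area in a model of triblock copolymers. As an interaction parameter $b$ runs through $[0,1]$, the minimal lattice is rectangular for $b<B$, square for $B\le b\le 1-B$, rhombic for $b>1-B$, and hexagonal only at $b=1$. We give a short, self-contained proof of their full theorem that uses no numerical estimates. The monotonicity property at the center of the problem is reduced to the positivity of the Taylor coefficients of $1-E/K$, where $K$ and $E$ are the complete elliptic integrals, and this is read off from a one line recursion. The proof also gives the threshold in closed form: $B=\frac12-96\pi^4/\Gamma(\frac14)^8=0.1867\ldots$
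\end{abstract}

\section{Introduction}

Identical particles that repel each other in the plane tend to settle on a hexagonal lattice. With two kinds of particles there is a conflict. Each species would like a hexagonal lattice of its own, the two together would also like to form one, and an alternating arrangement cannot satisfy both demands. Luo, Ren and Wei \cite{lrw} found the best compromise in a model that comes from the Nakazawa--Ohta theory of triblock copolymers \cite{nakazawa}. The purpose of this paper is to give a simple proof of their theorem.

We first recall the model. Let $\mathbb H$ be the upper half plane. A basis $\alpha=(\alpha_1,\alpha_2)$ with $\tau=\alpha_2/\alpha_1\in\mathbb H$ generates the lattice $\Lambda=\langle\alpha_1,\alpha_2\rangle=\mathbb Z\alpha_1+\mathbb Z\alpha_2$ and spans a parallelogram $D_\alpha$, whose area is denoted $|\Lambda|$. The parameters are two area fractions $\omega_1,\omega_2$ and a symmetric matrix $(\gamma_{jk})$, subject to
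\begin{equation}\label{parameters}
0<\omega_1,\omega_2<\omega_0=\frac{\pi}{8\sqrt3},\qquad
\gamma_{11},\gamma_{22}>0,\quad \gamma_{12}\ge0,\quad \gamma_{11}\gamma_{22}\ge\gamma_{12}^2 .
\end{equation}
Two $\Lambda$-periodic sets $\Omega_1,\Omega_2\subset\mathbb C$ form an admissible pair if $|\Omega_1\cap\Omega_2|=0$ and $|\Omega_j\cap D_\alpha|=\omega_j|\Lambda|$. The energy of such a pair is
\begin{equation}\label{J}
{\cal J}_\Lambda(\Omega_1,\Omega_2)=\frac12\sum_{j=1}^3{\cal P}_{\mathbb C/\Lambda}(\Omega_j/\Lambda)
+\sum_{j,k=1}^2\frac{\gamma_{jk}}2\int_{D_\alpha}\nabla I_j\cdot\nabla I_k .
\end{equation}
Here $\Omega_3=\mathbb C\setminus(\Omega_1\cup\Omega_2)$, ${\cal P}_{\mathbb C/\Lambda}$ is the perimeter on the torus, and $I_j$ is the $\Lambda$-periodic function of mean zero with $-\Delta I_j=\chi_{\Omega_j}-\omega_j$.

The two species periodic assembly $(\Omega_{\alpha,1},\Omega_{\alpha,2})$ is the pair in which $\Omega_{\alpha,j}$ consists of discs of radius $r_j$, where $2\pi r_j^2=\omega_j|\Lambda|$. Modulo $\Lambda$ their centers are
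\[
\tfrac34\alpha_1+\tfrac14\alpha_2,\ \ \tfrac14\alpha_1+\tfrac34\alpha_2\quad(j=1),\qquad\qquad
\tfrac14\alpha_1+\tfrac14\alpha_2,\ \ \tfrac34\alpha_1+\tfrac34\alpha_2\quad(j=2).
\]
An assembly is admissible exactly when no two of its discs overlap, and then we also call $\alpha$ admissible. The problem is to minimize the energy per cell area,
\begin{equation}\label{minimization}
\min\Big\{\frac1{|\Lambda|}{\cal J}_\Lambda(\Omega_{\alpha,1},\Omega_{\alpha,2}):\ \alpha\ \mbox{admissible}\Big\}.
\end{equation}
The shape of the solution depends only on the number
\begin{equation}\label{b}
b=\frac{2\gamma_{12}\omega_1\omega_2}{\gamma_{11}\omega_1^2+\gamma_{22}\omega_2^2}\in[0,1],
\end{equation}
and the transitions occur at $B$ and $1-B$, where
\begin{equation}\label{B}
B=\frac12-\frac{96\pi^4}{\Gamma(1/4)^8}=0.1867\ldots
\end{equation}

\begin{theorem}[Luo, Ren and Wei]\label{t-main}
Under the conditions \eqref{parameters} the minimum in \eqref{minimization} is attained. The lattice $\Lambda_\ast$ generated by any minimizing basis has the following shape.
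\begin{enumerate}
\item For $b=0$ it is rectangular with side ratio $\sqrt3$.
\item For $0<b<B$ it is rectangular with side ratio $q_b\in(1,\sqrt3)$. On this interval $q_b$ decreases strictly and continuously from $\sqrt3$ to $1$.
\item For $B\le b\le1-B$ it is square.
\item For $1-B<b<1$ it is rhombic with acute angle $\theta_b\in(\frac\pi3,\frac\pi2)$, and is neither square nor hexagonal. On this interval $\theta_b$ decreases strictly and continuously from $\frac\pi2$ to $\frac\pi3$.
\item For $b=1$ it is hexagonal, that is, rhombic with angle $\frac\pi3$.
\end{enumerate}
\end{theorem}

In \cite{lrw}, $\omega_0$ is any constant small enough to keep the two species disjoint for all the shapes in this list. The value in \eqref{parameters} is the largest such constant, since the species overlap when $\tau=\sqrt3\,i$ and $\omega_1=\omega_2>\pi/(8\sqrt3)$. The threshold is defined in \cite{lrw} through two infinite series. The closed form \eqref{B} appears to be new.

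The case $b=1$ is a one species problem. It was solved by Chen and Oshita \cite{chenoshita} for diblock copolymers, by Sandier and Serfaty \cite{sandier-serfaty} for Ginzburg--Landau vortices, and earlier, in an equivalent form, by Osgood, Phillips and Sarnak \cite{ops} for determinants of flat tori. For general $b$ the main difficulty is to compare rectangular lattices with each other. In \cite[Section 4 and Appendix]{lrw} this takes three separate arguments, for $b=1$, $b=0$ and $0<b<1$. The last two rest on estimates of series for derivatives of order up to four and on numerically checked inequalities. Luo and Wei \cite{luo-wei} later solved an analogous problem for sums of theta functions. Luo, Wei and Zou \cite{lwz} used estimates of theta functions to obtain the same succession of phases for completely monotone potentials, and returned to the present problem through the Kronecker limit formula. Their general theorems bound the threshold by $\frac13$.

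As in \cite{lrw}, we reduce \eqref{minimization} to maximizing over $z=x+yi\in\mathbb H$ the function
\begin{equation}\label{fb}
f_b=bf_1+(1-b)f_0,\qquad f_1(z)=\log|y\,\eta(z)|,\qquad f_0(z)=f_1\Big(\frac{z+1}2\Big),
\end{equation}
where, in the notation of that paper,
\begin{equation}\label{eta}
\eta(z)=e^{\pi iz/3}\prod_{n=1}^\infty(1-e^{2\pi inz})^4 .
\end{equation}
Two further ideas are taken from \cite{lrw}: the duality between $f_b$ and $f_{1-b}$ (Lemma \ref{l-dual}), and the use of the maximum principle for $\partial f_b/\partial x$ (Lemma \ref{l-monotone}). All three steps are proved here. They become short once the energy is written in terms of two lattices, the centers of one species and the centers of both, and once duality is also applied at the singular point $z=1$.

The new step is Lemma \ref{l-axis}, which treats the rectangular lattices for all $b$ at once. We parametrize the imaginary axis by the parameter of the complete elliptic integrals. The derivative of $f_b$ then has the sign of $\beta-b$, where $\beta$ is a power series whose nonconstant terms are all negative. This replaces Section 4 and the appendix of \cite{lrw}. The only facts about special functions that we quote are the classical identities \eqref{legendre}--\eqref{jacobi} of Legendre and Jacobi.

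\section{Reduction to $f_b$}

For a lattice $L$, let $G_L$ be the unique $L$-periodic function of mean zero with $-\Delta G_L=\sum_{\lambda\in L}\delta_\lambda-1/|L|$. Define the number $\Phi(L)$ by
\begin{equation}\label{Phi}
G_L(\zeta)=-\frac1{2\pi}\log\frac{2\pi|\zeta|}{\sqrt{|L|}}-\frac{\Phi(L)}{4\pi}+o(1),\qquad\zeta\to0.
\end{equation}
By a similarity we mean a map $\zeta\mapsto c\zeta$ or $\zeta\mapsto c\bar\zeta$ with $c\in\mathbb C\setminus\{0\}$. Uniqueness gives $G_{SL}(S\zeta)=G_L(\zeta)$ for every similarity $S$, so $\Phi$ takes the same value on similar lattices. For $z\in\mathbb H$ put
\[
M_z=\langle1,z\rangle,\qquad L_z=\langle z-1,z+1\rangle .
\]
The following lemma is classical; compare \cite{chenoshita}.

\begin{lemma}\label{l-green}
$f_1(z)=\Phi(M_z)$ and $f_0(z)=\Phi(L_z)$.
\end{lemma}

\begin{proof}
Write $\e(\zeta)=e^{2\pi i\zeta}$ and $h=\im\zeta$. We claim that
\[
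G_{M_z}(\zeta)=\frac{h^2}{2y}-\frac h2+\frac y{12}
-\frac1{2\pi}\log\Big|(1-\e(\zeta))\prod_{n=1}^\infty(1-\e(nz+\zeta))(1-\e(nz-\zeta))\Big| .
\]
The expression between the bars is entire, with simple zeros exactly on $M_z$, so the right side has the correct Laplacian. It has period $1$. Under $\zeta\to\zeta+z$ the polynomial increases by $h$, while the entire function is multiplied by $-\e(-\zeta)$, of modulus $e^{2\pi h}$. So $z$ is also a period. For $0<h<y$ each factor has the form $1-a$ with $|a|<1$, and $\log|1-a|$ has mean zero in $\re\zeta$. The polynomial has mean zero on $(0,y)$. This proves the claim.

As $\zeta\to0$ the formula gives $G_{M_z}(\zeta)=-\frac1{2\pi}\log(2\pi|\zeta|)-\frac1{4\pi}\log|\eta(z)|+o(1)$. Since $|M_z|=y$, this is the first assertion. The second follows because $L_z=2M_{(z+1)/2}$.
\end{proof}

Admissibility is not affected by the dilations $\alpha\to t\alpha$, $t>0$, so one may minimize over the size first.

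\begin{lemma}\label{l-reduction}
Let $\alpha$ be admissible. Among the bases $t\alpha$, $t>0$, the energy per cell area attains a minimum. For fixed $\omega_j$ and $\gamma_{jk}$, this minimum is a strictly decreasing function of $f_b(\tau)$ alone.
\end{lemma}

\begin{proof}
Normalize $|\Lambda|=1$, so that $r_1$ and $r_2$ do not depend on $\alpha$. The first sum in \eqref{J} contributes $P=4\pi(r_1+r_2)$. Call the second sum ${\cal F}$. By \eqref{parameters},
\[
2\gamma_{11}{\cal F}\ge\int_{D_\alpha}|\nabla(\gamma_{11}I_1+\gamma_{12}I_2)|^2>0,
\]
the last inequality because $\Delta(\gamma_{11}I_1+\gamma_{12}I_2)>0$ outside the discs. A dilation replaces $I_j(\zeta)$ by $t^2I_j(\zeta/t)$. Hence the energy per cell area of $t\alpha$ is $P/t+t^2{\cal F}$, and its minimum is $3(P^2{\cal F}/4)^{1/3}$. It remains to show that
\begin{equation}\label{Ff}
{\cal F}=-\frac{\gamma_{11}\omega_1^2+\gamma_{22}\omega_2^2}{16\pi}\,f_b(\tau)+C,
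\end{equation}
where $C$ stands for various constants independent of $\alpha$.

Let $L=\frac{\alpha_1}2L_\tau$ and $M=\frac{\alpha_1}2M_\tau=L\cup(L+\frac{\alpha_1}2)$, so that $|L|=\frac12$ and $|M|=\frac14$. Then $\Omega_{\alpha,j}=U_j+L$, where $U_j$ is a disc of area $\omega_j/2$, and the centers $\xi_j$ of these two discs satisfy $\xi_1-\xi_2=\frac{\alpha_1}2$. Thus $I_j(\zeta)=\int_{U_j}G_L(\zeta-\zeta')\,d\zeta'$. A cell of $\Lambda$ amounts to two cells of $L$, so integration by parts gives
\begin{equation}\label{Fa}
{\cal F}=\sum_{j,k=1}^2\gamma_{jk}\int_{U_j}I_k=\frac14\sum_{j,k=1}^2\gamma_{jk}\omega_j\omega_k\,a_{jk},
\end{equation}
where $a_{jk}$ is the average of $G_L(\zeta'-\zeta'')$ over $(\zeta',\zeta'')\in U_j\times U_k$.

Write $\zeta'-\zeta''=\xi_j-\xi_k+\zeta$. The distribution of $\zeta$ is rotation invariant, independent of $\alpha$, and carried by the disc $|\zeta|<r_j+r_k$. As the discs of the assembly do not overlap, the function
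\[
G_L(\zeta)+\frac{\log|\zeta|}{2\pi}-\frac{|\zeta|^2}2\quad(\mbox{if } j=k),\qquad
G_L\Big(\frac{\alpha_1}2+\zeta\Big)-\frac{|\zeta|^2}2\quad(\mbox{if } j\ne k)
\]
is harmonic there. By the mean value property,
\[
a_{11}=-\frac{\Phi(L)}{4\pi}+C,\qquad a_{22}=-\frac{\Phi(L)}{4\pi}+C,\qquad a_{12}=a_{21}=G_L\Big(\frac{\alpha_1}2\Big)+C .
\]
Finally $G_M(\zeta)=G_L(\zeta)+G_L(\zeta+\frac{\alpha_1}2)$ by uniqueness. Letting $\zeta\to0$ and using \eqref{Phi}, we get
\[
G_L\Big(\frac{\alpha_1}2\Big)=\frac{\Phi(L)-\Phi(M)-\log2}{4\pi}.
\]
Insert these values in \eqref{Fa}. Since $\Phi(L)=f_0(\tau)$ and $\Phi(M)=f_1(\tau)$, the definition \eqref{b} of $b$ gives \eqref{Ff}.
\end{proof}

\section{Invariance and duality of $f_b$}

Let ${\cal G}$ be the group generated by the maps $z\to z+2$, $z\to-1/z$ and $z\to-\bar z$ of $\mathbb H$. Put
\[
W=\{z\in\mathbb H:\ 0<\re z<1,\ |z|>1\},
\]
and let $\overline W$ be the closure of $W$ in $\mathbb H$.

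\begin{lemma}\label{l-invariance}
On each orbit of ${\cal G}$ the function $f_b$ is constant and the lattices $M_z$ are similar. Each orbit meets $\overline W$.
\end{lemma}

\begin{proof}
The three generators change both $M_z$ and $L_z$ by the similarities $\zeta\mapsto\zeta$, $\zeta\mapsto\zeta/z$ and $\zeta\mapsto\bar\zeta$ respectively. With Lemma \ref{l-green} this proves the first statement. The imaginary parts on the orbit of $z$ have the form $y/|cz+d|^2$ with $(c,d)\in\mathbb Z^2\setminus\{0\}$, so there is a highest point $z'$. After a translation and a reflection, $0\le\re z'\le1$. Then $|z'|\ge1$, for otherwise $-1/z'$ would be higher.
\end{proof}

Let $\sigma$ be the inversion in the circle $|z-1|=\sqrt2$. It is an involution of $\mathbb H$, given by
\begin{equation}\label{sigma}
\sigma(z)=\frac{\bar z+1}{\bar z-1}=1+\frac2{\bar z-1}=u+vi,\qquad
u=\frac{|z|^2-1}{|z-1|^2},\quad v=\frac{2y}{|z-1|^2}.
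\end{equation}

\begin{lemma}\label{l-dual}
One has $f_b(z)=f_{1-b}(\sigma(z))$ on $\mathbb H$. Moreover $\sigma(W)=W$, and $\sigma(e^{i\theta})=i\cot\frac\theta2$ for $0<\theta<\pi$.
\end{lemma}

\begin{proof}
Since $(\bar z-1)M_{\sigma(z)}=\langle\bar z-1,\bar z+1\rangle$ and $(\bar z-1)L_{\sigma(z)}=\langle2,2\bar z\rangle$, the map $\sigma$ exchanges the shapes of the two lattices. By Lemma \ref{l-green} it exchanges $f_0$ and $f_1$. By \eqref{sigma}, the conditions $|z|>1$, $x<1$ and $x>0$ are equivalent to $u>0$, $u<1$ and $|\sigma(z)|>1$ respectively. For $z=e^{i\theta}$ one has $u=0$ and $v=\sin\theta/(1-\cos\theta)=\cot\frac\theta2$.
\end{proof}

From now on $X_b=\partial f_b/\partial x$ and $Y_b=\partial f_b/\partial y$.

\section{$f_b$ on the imaginary axis}

For $|m|<1$ the complete elliptic integrals are
\[
K(m)=\int_0^{\pi/2}(1-m\sin^2t)^{-1/2}\,dt,\qquad E(m)=\int_0^{\pi/2}(1-m\sin^2t)^{1/2}\,dt .
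\]
We use the following identities, for which see \cite[Chapters 21 and 22]{ww} or \cite[Chapters 1--3]{borwein}, where $m=k^2$. Legendre's formulas for the derivatives and for the values at $\frac12$ are
\begin{gather}
2m(1-m)\frac{dK}{dm}=E-(1-m)K,\qquad 2m\frac{dE}{dm}=E-K,\label{legendre}\\
2E(\tfrac12)K(\tfrac12)-K(\tfrac12)^2=\frac\pi2,\qquad K(\tfrac12)=\frac{\Gamma(1/4)^2}{4\sqrt\pi}.\label{half}
\end{gather}
Jacobi's product formulas say that if $0<m<1$, $y=K(1-m)/K(m)$ and $p=e^{-\pi y}$, then
\begin{equation}\label{jacobi}
\prod_{n=1}^\infty(1-p^{2n})^{12}=\frac{4m(1-m)K(m)^6}{\pi^6p},\qquad
\prod_{n=1}^\infty(1+p^{2n-1})^{24}=\frac{16p}{m(1-m)} .
\end{equation}

The expansion in the next lemma is classical, and no novelty is claimed for it. Signs of Taylor coefficients are a familiar tool in the study of $K$ and $E$; see for instance \cite{hvv,zhao-yang}.

\begin{lemma}\label{l-positive}
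The function $g=1-E/K$ has an expansion $g(m)=\sum_{n\ge1}g_nm^n$ in $|m|<1$, and every $g_n$ is positive.
\end{lemma}

\begin{proof}
For $|m|<1$ the integrand of $K$ has positive real part, so $K\ne0$ and $g$ is holomorphic. Clearly $g(0)=0$. By \eqref{legendre},
\begin{equation}\label{riccati}
2m(1-m)\frac{d\log K}{dm}=m-g,\qquad 2m(1-m)\frac{dg}{dm}=m-2mg+g^2 .
\end{equation}
Comparing coefficients in the second equation, we find $g_1=\frac12$ and
\[
2n\,g_n=2(n-2)\,g_{n-1}+\sum_{j=1}^{n-1}g_j\,g_{n-j},\qquad n\ge2 .
\]
Positivity follows by induction.
\end{proof}

\begin{lemma}\label{l-axis}
There is a continuous, strictly decreasing function $\beta$ on $[1,\infty)$, with $\beta(1)=B$ and $\beta(\sqrt3)=0$, such that $Y_b(yi)$ has the sign of $\beta(y)-b$ for all $y>1$ and all $b$.
\end{lemma}

\begin{proof}
For $s\in[0,1)$ put
\[
m_\pm=\frac{1\pm s}2,\qquad y=\frac{K(m_+)}{K(m_-)},\qquad p=e^{-\pi y}.
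\]
On $(0,1)$ the function $K$ has a positive derivative, and it tends to infinity at $1$. Hence $dy/ds>0$, and $y$ runs through $[1,\infty)$. By \eqref{eta},
\[
\eta(yi)=p^{1/3}\prod_{n=1}^\infty(1-p^{2n})^4,\qquad
\Big|\eta\Big(\frac{yi+1}2\Big)\Big|=\eta(yi)\,p^{-1/6}\prod_{n=1}^\infty(1+p^{2n-1})^4 .
\]
By \eqref{jacobi} with $m=m_-$, these are constant multiples of $K(m_-)^2(1-s^2)^{1/3}$ and $K(m_-)^2(1-s^2)^{1/6}$. Therefore
\[
f_b(yi)=\log K(m_+)+\log K(m_-)+\frac{1+b}6\log(1-s^2)+\mbox{const}.
\]
Differentiating with the help of the first equation in \eqref{riccati}, we obtain for $s>0$
\begin{equation}\label{key}
Y_b(yi)\,\frac{dy}{ds}=\frac{s}{3(1-s^2)}\,\big(\beta(y)-b\big),\qquad\mbox{where}\quad
\beta(y)=2-3\,\frac{g(m_+)-g(m_-)}s .
\end{equation}
Now
\[
\frac{g(m_+)-g(m_-)}s=\sum_{n=1}^\infty\frac{g_n}{2^n}\cdot\frac{(1+s)^n-(1-s)^n}s .
\]
The last fraction is a polynomial in $s$ with nonnegative coefficients, and it is nonconstant for $n\ge3$. By Lemma \ref{l-positive}, $\beta$ is strictly decreasing.

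It remains to find the two values. The function $\beta$ extends continuously to $y=1$ with $\beta(1)=2-3g'(\frac12)$. By \eqref{riccati} and \eqref{half},
\[
g'(\tfrac12)=\frac12+2\Big(\frac12-g(\tfrac12)\Big)^2,\qquad
\frac12-g(\tfrac12)=\frac{\pi}{4K(\frac12)^2}=\frac{4\pi^2}{\Gamma(1/4)^4},
\]
so $\beta(1)=B$. Next, the map $z\to1-1/z$ preserves $f_1$, because $M_{1-1/z}=z^{-1}M_z$. It fixes $e^{\pi i/3}$, and its derivative there is a nontrivial rotation. Hence $e^{\pi i/3}=(\sqrt3\,i+1)/2$ is a critical point of $f_1$, and $\sqrt3\,i$ is a critical point of $f_0$. By \eqref{key}, $\beta(\sqrt3)=0$.
\end{proof}

By \eqref{key}, $B$ is the one value of $b$ at which the second derivative of $y\mapsto f_b(yi)$ vanishes at $y=1$, so it is the threshold of \cite{lrw}. The lemma and \eqref{B} also show that $0<B<\frac12$. Define
\begin{equation}\label{qb}
q_b=\beta^{-1}(b)\ \ \mbox{if }0\le b\le B,\qquad q_b=1\ \ \mbox{if }B\le b\le1 .
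\end{equation}
Then $f_b(yi)$ increases strictly on $[1,q_b]$ and decreases strictly on $[q_b,\infty)$. On $[0,B]$ the function $b\mapsto q_b$ is continuous and decreases strictly from $\sqrt3$ to $1$.

\section{$f_b$ on the upper half plane}

Duality carries the information on the imaginary axis to the unit circle, and the maximum principle carries it into $W$.

\begin{lemma}\label{l-monotone}
If $0\le b\le1-B$, then $X_b<0$ in $W$.
\end{lemma}

\begin{proof}
By \eqref{fb} and \eqref{eta},
\[
f_b(z)=\log y-\frac{(1+b)\pi}6\,y+\re\phi_b(e^{\pi iz}),
\]
with $\phi_b$ holomorphic in the unit disc. Hence for every $b\in[0,1]$ the function $X_b$ is harmonic in $\mathbb H$, and
\begin{equation}\label{infinity}
X_b(z)=O(e^{-\pi y}),\qquad Y_b(z)\to-\frac{(1+b)\pi}6\qquad\mbox{as }y\to\infty,\mbox{ uniformly in }x .
\end{equation}
Since $f_b$ is even and $2$-periodic in $x$, $X_b$ vanishes on the lines $x=0$ and $x=1$.

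The rest of the boundary of $W$ consists of the arc $\{e^{i\theta}:0<\theta<\frac\pi2\}$ and the point $1$. With $w=u+vi=\sigma(z)$, Lemma \ref{l-dual} gives
\begin{equation}\label{chain}
X_b(z)=X_{1-b}(w)\,u_x+Y_{1-b}(w)\,v_x ,
\end{equation}
and \eqref{sigma} gives, for $x<1$,
\[
|u_x|\le\frac2{|z-1|^2}=\frac{|w-1|^2}2,\qquad v_x=\frac{4y(1-x)}{|z-1|^4}>0 .
\]
On the arc, $w=vi$ with $v>1$. There $X_{1-b}(w)=0$, and $Y_{1-b}(w)<0$ by Lemma \ref{l-axis} because $1-b\ge B$. So $X_b<0$ on the arc. If $z\to1$ within $W$, then $w\to\infty$ within $W$, so $0<u<1$ and $v\to\infty$. By \eqref{infinity} the first term in \eqref{chain} is $O(v^2e^{-\pi v})$, and the second is eventually negative.

Thus $\limsup X_b\le0$ at every boundary point of $W$, including $1$ and $\infty$, and $X_b$ is not identically zero. The strong maximum principle gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
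We first show that $f_b$ has exactly one maximum point $z_b$ in $\overline W$.

\medskip\noindent
Claim 1. If $0\le b\le1-B$, then $z_b=q_bi$.

\medskip
Move a point of $\overline W$ horizontally to the left until it reaches the imaginary axis or the unit circle. By Lemma \ref{l-monotone} this increases $f_b$ strictly, unless the point is already there. On the circle, Lemmas \ref{l-dual} and \ref{l-axis} and the inequality $1-b\ge B$ give
\[
f_b(e^{i\theta})=f_{1-b}\Big(i\cot\frac\theta2\Big)<f_{1-b}(i)=f_b(i),\qquad0<\theta<\frac\pi2 .
\]
On the half line $\{yi:y\ge1\}$ the maximum is attained only at $q_bi$. The claim follows.

\medskip\noindent
Claim 2. If $1-B<b\le1$, then $z_b=e^{i\theta_b}$, where $\theta_b=2\arctan(1/q_{1-b})$.

\medskip
Here $1-b<B<1-B$, so Claim 1 applies to $f_{1-b}$. By Lemma \ref{l-dual}, the only maximum point of $f_b$ in $\overline W$ is $\sigma(q_{1-b}i)=e^{i\theta_b}$.

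\medskip
By Lemma \ref{l-invariance}, the maximum points of $f_b$ in $\mathbb H$ form the orbit of $z_b$ under ${\cal G}$. We check that a basis with $\tau=z_b$ and $|\Lambda|=1$ is admissible. In both cases $|z_b|\ge1$, $0\le\re z_b\le\frac12$ and $\im z_b\le\sqrt3$. Hence
\[
|j+kz_b|^2\ge j^2-|jk|+k^2\ge1,\qquad(j,k)\in\mathbb Z^2\setminus\{0\}.
\]
The centers of all the discs form a translate of $\frac{\alpha_1}2M_{z_b}$, so the squared distance between any two of them is at least
\[
\frac{|\alpha_1|^2}4=\frac1{4\im z_b}\ge\frac1{4\sqrt3}=\frac{2\omega_0}\pi>\big(2\max(r_1,r_2)\big)^2 .
\]
The discs are therefore disjoint.

By Lemma \ref{l-reduction}, a suitable dilation of this basis attains the minimum in \eqref{minimization}, and every minimizing basis has $\tau$ in the orbit of $z_b$. By Lemma \ref{l-invariance}, $\Lambda_\ast$ is similar to $\langle1,z_b\rangle$. Parts 1, 2 and 3 now follow from Claim 1 and the properties of $q_b$ listed after \eqref{qb}. As $b$ goes from $1-B$ to $1$, $q_{1-b}$ increases strictly and continuously from $1$ to $\sqrt3$, so $\theta_b$ decreases strictly and continuously from $\frac\pi2$ to $\frac\pi3$. The cell area of $\langle1,e^{i\theta_b}\rangle$ divided by the squared length of its shortest nonzero vector is $\sin\theta_b$. For $1-B<b<1$ this lies strictly between the hexagonal value $\frac{\sqrt3}2$ and the square value $1$. With Claim 2 this proves parts 4 and 5.
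\end{proof}

\begin{thebibliography}{99}

\bibitem{borwein} J.~M. Borwein and P.~B. Borwein. \emph{Pi and the AGM}. Wiley, New York, 1987.

\bibitem{chenoshita} X.~Chen and Y.~Oshita. An application of the modular function in nonlocal variational problems. \emph{Arch. Ration. Mech. Anal.}, 186:109--132, 2007.

\bibitem{hvv} V.~Heikkala, M.~K. Vamanamurthy, and M.~Vuorinen. Generalized elliptic integrals. \emph{Comput. Methods Funct. Theory}, 9:75--109, 2009. arXiv:math/0701436.

\bibitem{lrw} S.~Luo, X.~Ren, and J.~Wei. Non-hexagonal lattices from a two species interacting system. \emph{SIAM J. Math. Anal.}, 52:1903--1942, 2020. Section numbers refer to arXiv:1902.09611.

\bibitem{luo-wei} S.~Luo and J.~Wei. On minima of sum of theta functions and application to Mueller--Ho conjecture. \emph{Arch. Ration. Mech. Anal.}, 243:139--199, 2022.

\bibitem{lwz} S.~Luo, J.~Wei, and W.~Zou. On universally optimal lattice phase transitions and energy minimizers of completely monotone potentials. arXiv:2110.08728, 2021.

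\bibitem{nakazawa} H.~Nakazawa and T.~Ohta. Microphase separation of ABC-type triblock copolymers. \emph{Macromolecules}, 26:5503--5511, 1993.

\bibitem{ops} B.~Osgood, R.~Phillips, and P.~Sarnak. Extremals of determinants of Laplacians. \emph{J. Funct. Anal.}, 80:148--211, 1988.

\bibitem{sandier-serfaty} E.~Sandier and S.~Serfaty. From the Ginzburg--Landau model to vortex lattice problems. \emph{Comm. Math. Phys.}, 313:635--743, 2012.

\bibitem{ww} E.~T. Whittaker and G.~N. Watson. \emph{A Course of Modern Analysis}. Cambridge University Press, fourth edition, 1927.

\bibitem{zhao-yang} T.~Zhao and Z.-H. Yang. Absolutely monotonic functions related to the asymptotic formula for the complete elliptic integral of the first kind. arXiv:2405.19651, 2024.

\end{thebibliography}

\end{document}
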